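\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S^m}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\HH}{\mathcal H^m}
\newcommand{\TT}{\mathcal T}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ex}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sg}{\sigma_*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\graph}{graph}

\title{Regularity theory for tangent-point energies:\\ Singular stationary points in the sub-critical case}
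\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For exponents $q>2m$ the tangent-point energy of $m$-dimensional submanifolds is sub-critical, and its integrand is convex in the variable of highest order. We show that its stationary points can nevertheless have unbounded curvature if $m\ge3$. Let $\sg=(q-m)/(q-2)$, and let $q>7$ if $m=3$. For every $\sigma\in(\sg,1]$ we construct a closed embedded stationary submanifold of $\R^{2m+2}$, a link of spheres, that fails to be of class $C^{1,\sigma}$ along a set of codimension two. The same exponent is the threshold for a priori estimates of stationary points in $W^{1+\sigma,q}$: they hold for $\sigma<\sg$ and fail for $\sigma>\sg$. The singularities are caused by a local second-order term that is hidden in the Euler--Lagrange equation and can have the wrong sign.
\end{abstract}

\tableofcontents

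\section{Introduction}

A workshop produces closed membranes that avoid collisions by design. Each point $X$ of a membrane $\Sigma$ watches every other point $Y$ and records the curvature of the smallest sphere through $Y$ that is tangent to $\Sigma$ at $X$. Up to a constant factor, the stored energy is
\begin{equation}\label{eq:tp}
 \TP(\Sigma):=\int_\Sigma\int_\Sigma\frac{|\Pi_X^\perp(Y-X)|^q}{|Y-X|^{2q}}\dd\HH(Y)\dd\HH(X).
\end{equation}
Here $\Pi_X$ denotes the tangent space at $X$ as well as the projection onto it, and $\Pi_X^\perp=1-\Pi_X$. The membranes are sold in packs, with a guarantee that a pack in equilibrium has bounded curvature. This looks like a safe promise, since curvature is exactly what the energy punishes. One day an order arrives from a customer who has more dimensions at her disposal than the usual clientele. Should she be given the same guarantee?

We will see that she should not. Throughout, $\Sigma\subset\R^n$ is a closed embedded $m$-dimensional $C^1$-submanifold, not necessarily connected, and $q>2m$. We call $\Sigma$ \emph{stationary} if $\TP(\Sigma)<\infty$ and if, for some $\lambda\in\R$, the functional
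\[ F:=\TP+\lambda\HH \]
satisfies $\frac{\mathrm d}{\mathrm dt}\big|_{t=0}F((\mathrm{id}+tZ)\Sigma)=0$ for all smooth vector fields $Z$ on $\R^n$. These are the critical points of $\TP$ for fixed area. Dilations show that
\begin{equation}\label{eq:lambda}
 \lambda=\frac{q-2m}{m}\,\frac{\TP(\Sigma)}{\HH(\Sigma)}.
\end{equation}

The \emph{tangent-point energies}~\eqref{eq:tp} were proposed for curves by Gonzalez and Maddocks~\cite{GM} and analyzed by Strzelecki and von der Mosel, first for curves~\cite{SM1} and then in all dimensions~\cite{SM2}. Finite energy implies $C^{1,\alpha}$-regularity, where
\[ \alpha:=1-2m/q, \]
with graph patches whose size is controlled by the energy. Blatt~\cite{B} identified the energy space as $W^{2-m/q,q}$. For the existence of minimizers in isotopy classes see Kolasi\'nski, Strzelecki, and von der Mosel~\cite{KSM}. Dohmen and von der Mosel~\cite{DM} recently showed that round spheres are the absolute minimizers among closed hypersurfaces. The energies are also used in computations, see Yu, Brakensiek, Schumacher, and Crane~\cite{YBSC}.

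Strzelecki and von der Mosel~\cite[Sect.~1]{SM2} asked whether minimizers are of class $C^{1,1}$, like ideal links~\cite{CKS}, or even smooth. The known results in this direction concern curves and use the Euler--Lagrange equation. Blatt and Reiter~\cite{BR} decoupled the two exponents in~\eqref{eq:tp} and proved smoothness of stationary curves for sub-critical energies with a quadratic numerator; see also Freches, Schumacher, Steenebr\"ugge, and von der Mosel~\cite{FSSM}. For scale-invariant energies, $C^{1,\eps}$-regularity of locally critical curves is due to Blatt, Reiter, Schikorra, and Vorderobermeier~\cite{BRSV}. Blatt and Reiter expected smoothness to break down for the original energies, whose first variation is degenerate. We are not aware, however, of any stationary point with unbounded curvature in the literature.

Our main result provides such stationary points for
\begin{equation}\label{eq:range}
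 m\ge3,\qquad q>\max\{2m,7\},\qquad n\ge2m+2 .
\end{equation}
For $m\ge4$ this is the entire sub-critical range of exponents. We set
\begin{equation}\label{eq:sigma}
 \sg:=\frac{q-m}{q-2}\in\left(\tfrac12,1\right).
\end{equation}

\begin{theorem}[Singular stationary points]\label{thm:sing}
Assume~\eqref{eq:range} and let $\sigma\in(\sg,1]$. Then there is a stationary submanifold $\Sigma\subset\R^n$, a finite disjoint union of $m$-spheres, that contains a round $(m-2)$-sphere near no point of which $\Sigma$ is of class $C^{1,\sigma}$. In particular, $\Sigma$ is not of class $C^{1,1}$.
\end{theorem}

So in this range the question of Strzelecki and von der Mosel has a negative answer for stationary points, and curvature bounds for minimizers cannot follow from stationarity alone. The examples are local minimizers in a class of symmetric submanifolds. They can be chosen arbitrarily $C^1$-close to a real analytic stationary link.

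The exponent $\sg$ also governs the regularity of arbitrary stationary points. For $\sigma\in(0,1)$ we measure $W^{1+\sigma,q}$-regularity by
\[ [\Sigma]_\sigma^q:=\int_\Sigma\int_\Sigma\frac{|\Pi_X-\Pi_Y|^q}{|X-Y|^{m+\sigma q}}\dd\HH(Y)\dd\HH(X). \]
The energy space corresponds to $\sigma=1-m/q<\sg$.

\begin{theorem}[Sharp range of a priori estimates]\label{thm:sob}
Let $m\ge3$ and $q>2m$.
\begin{enumerate}
 \item[(i)] If $\sigma<\sg$, every stationary $\Sigma\subset\R^n$ with $\HH(\Sigma)=1$ and $\TP(\Sigma)\le M$ satisfies $[\Sigma]_\sigma\le C(m,n,q,\sigma,M)$.
 \item[(ii)] Assume~\eqref{eq:range}. There is a sequence of stationary submanifolds of unit area and bounded energy along which $[\,\cdot\,]_\sigma\to\infty$ for every $\sigma>\sg$.
\end{enumerate}
\end{theorem}

Let us describe the mechanism informally. The integrand in~\eqref{eq:tp} depends on the tangent space at the single point $X$. Tilting this space while freezing everything else defines a quadratic form $T_X$, which we call the \emph{tension}. On a smooth submanifold of dimension $m\ge3$ it is finite, and it governs the second variation at high frequencies. For a sheet squeezed between parallel neighbors it can be negative, say equal to $-\tau$. A wrinkle of slope $a$ and wavelength $r$ then gains about $\tau a^2$ per unit area and costs about $a^qr^{m-q}$. The preferred slope is $\tau^{1/(q-2)}r^{\sg}$, so short wrinkles have large curvature.

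Left alone, the sheet would relieve the tension by long wrinkles. We prevent this by a symmetry that makes the displacement change sign under the rotation by $\pi/K$ about an axis. At distance $r$ from the axis only wavelengths up to about $r/K$ remain available. The main step of the proof, Proposition~\ref{prop:cascade}, shows that for large $K$ each scale removes only a small fraction of the negative tension that is left on the axis. Hence the wrinkling continues through all scales.

The construction uses Palais' principle of symmetric criticality~\cite{P}, which was applied to knot energies by Kim and Kusner~\cite{KK} and by Gilsbach and von der Mosel~\cite{GvdM}. Wrinkles that refine towards a set where they are suppressed are familiar from compressed films, see Ben Belgacem, Conti, DeSimone, and M\"uller~\cite{BCDM}. The proof of Theorem~\ref{thm:sob}\,(i) adapts the difference quotient technique for the fractional $q$-Laplacian developed in~\cite{BL,BDLMS,DKLN}. The exponent $sq/(q-2)$ that appears in~\cite{BDLMS,DKLN} equals $\sg$ for $s=1-m/q$.

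\begin{remark}[What is not covered]
Our examples are disconnected, have high codimension, and are not claimed to be minimizing once the symmetry is dropped. The question of Strzelecki and von der Mosel for minimizers in isotopy classes is therefore not settled here. Neither is the case $m=3$, $6<q\le7$. For $m=2$ one has $\sg=1$, so the mechanism does not produce unbounded curvature.
\end{remark}

Section~\ref{sect:var} introduces the tension, and Section~\ref{sect:sym} constructs the symmetric minimizers. Theorems~\ref{thm:sing} and~\ref{thm:sob} are proved in Sections~\ref{sect:sing} and~\ref{sect:boot}. Two elementary embedding estimates are collected in Appendix~\ref{sect:app}.

Let us finally write the energy in graph coordinates. Put $d:=n-m$ and let $B_r\subset\R^m$ and $B_r^d\subset\R^d$ be the balls of radius $r$ about the origin. We say that $\Sigma$ is a \emph{graph at scale $R$} if, after a rigid motion, $\Sigma\cap(B_{2R}\times B^d_{2R})$ is the graph of some $u:B_{2R}\to\R^d$ with $u(0)=0$ and $|Du|\le\frac12$. For a $C^1$-function $\varphi$ we let $U_\varphi:=(k_\varphi,w_\varphi)$, where
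\begin{align*}
 k_\varphi(x,y)&:=\frac{\varphi(y)-\varphi(x)-D\varphi(x)(y-x)}{|y-x|^2},\\
 w_\varphi(x,y)&:=\Big(D\varphi(x),D\varphi(y),\frac{\varphi(y)-\varphi(x)}{|y-x|}\Big).
\end{align*}
The energy of the graph is $\iint f(U_u)\dd x\dd y$ with
\[ f(k,P,Q,p):=\frac{\langle(1+PP^T)^{-1}k,k\rangle^{q/2}J(P)J(Q)}{(1+|p|^2)^q},\qquad J(P):=\sqrt{\det(1+P^TP)} . \]
For bounded $w=(P,Q,p)$ and $i+l\le3$ we have
\begin{equation}\label{eq:struc}
 |D_k^iD_w^lf|\le C|k|^{q-i},\qquad f_k\cdot k\ge c|k|^q,\qquad f_{kk}\ge c|k|^{q-2}.
\end{equation}
We will also use the product rule
\begin{equation}\label{eq:prod}
 k_{\eta\varphi}=\eta(x)k_\varphi+k_\eta\,\varphi(y)+\frac{D\eta(x)(y-x)}{|y-x|}\,\frac{\varphi(y)-\varphi(x)}{|y-x|}.
\end{equation}
The letters $c,C$ denote positive constants whose values may vary.

\section{First and second variation}\label{sect:var}

Let $\TP(\Sigma)<\infty$ and abbreviate
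\[ \kappa(X,Y):=\frac{|\Pi_X^\perp(Y-X)|+|\Pi_Y^\perp(Y-X)|}{|Y-X|^2},\qquad e:=\frac{Y-X}{|Y-X|}. \]
For $A\in\R^{n\times n}$ let $J_X(A)$ be the Jacobian of $1+A$ on $\Pi_X$. Then
\begin{equation}\label{eq:pull}
 \TP((\mathrm{id}+tZ)\Sigma)=\int_\Sigma\int_\Sigma\mathcal G(X,Y;tW_Z),\qquad
 W_Z:=\Big(DZ(X),DZ(Y),\frac{Z(Y)-Z(X)}{|Y-X|}\Big),
\end{equation}
where
\[ \mathcal G(X,Y;A,B,p):=J_X(A)J_Y(B)\frac{\dist(e+p,(1+A)\Pi_X)^q}{|e+p|^{2q}\,|Y-X|^q}. \]
For $(A,B,p)=W_Z$, the vector $e+tp-(1+tA)\Pi_Xe$ is affine in $t$, with coefficients of size $O(|Y-X|(1+\kappa))$ by Taylor's formula. So, for small $t$, the integrand in~\eqref{eq:pull} and its first two $t$-derivatives are bounded by $C(1+\kappa)^q$. Consequently the first and second variations $\delta F(\Sigma,Z)$ and $\delta^2F(\Sigma,Z)$ exist and may be computed under the integral. Moreover, $\delta F(\Sigma,\cdot)$ is linear and continuous on $C^2$.

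Now let $\Sigma$ be a graph at scale $R$. We separate close pairs of points from distant ones by a weight $\chi$ of one of two types:
\begin{enumerate}
 \item[(a)] $\chi$ is the characteristic function of $B_r\times B_r$, $r\le R$, and $\Omega:=B_{r/2}$;
 \item[(b)] $\chi(x,y)=\chi_0(y-x)$ with an even $\chi_0\in C_c^\infty(B_{R/2},[0,1])$ equal to $1$ near $0$, and $\Omega:=B_{R/2}$.
\end{enumerate}
Let $\chi(x,Y):=\chi(x,y)$ if $Y=(y,u(y))$ with $y\in B_R$, and $\chi(x,Y):=0$ for all other $Y\in\Sigma$. With
\[ G(X,\Pi;Y):=\frac{|\Pi^\perp(Y-X)|^q+|\Pi_Y^\perp(Y-X)|^q}{|Y-X|^{2q}} \]
we define the \emph{far field}
\begin{equation}\label{eq:far}
 \Phi(x,z,P):=J(P)\Big(\lambda+\int_\Sigma(1-\chi(x,Y))\,G((x,z),\graph P;Y)\dd\HH(Y)\Big).
\end{equation}
It is of class $C^3$ for $x\in\Omega$ and $|z|\le R$.

\begin{proposition}[Euler--Lagrange equation]\label{prop:el}
Let $\Sigma$ be stationary and $\varphi\in C_c^1(\Omega,\R^d)$ with $k_\varphi\in L^q_{\mathrm{loc}}$. Then
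\begin{equation}\label{eq:el}
 \iint\chi\,Df(U_u)\cdot U_\varphi\dd x\dd y+\int\big(\Phi_z(x,u,Du)\cdot\varphi+\Phi_P(x,u,Du)\cdot D\varphi\big)\dd x=0 .
\end{equation}
\end{proposition}

\begin{proof}
For smooth $\varphi$ take a vector field that equals $(0,\varphi(x))$ near the graph and vanishes on the rest of $\Sigma$. Split the double integral using $\chi$ and $1-\chi$. The first part gives the first term. In the second part, which is non-singular, we vary one point at a time and use the symmetry of $\chi$. Together with the area this gives the second term. For general $\varphi$ we mollify. Then $k_\varphi$ converges in $L^q_{\mathrm{loc}}$ and $w_\varphi$ converges uniformly, which suffices by~\eqref{eq:struc}.
\end{proof}

The \emph{tension} of $\Sigma$ at $X$ is the quadratic form
\[ T_X[A]:=\lambda\,\partial_t^2\big|_{t=0}J_X(tA)+\int_\Sigma\partial_t^2\big|_{t=0}\Big(J_X(tA)\,G(X,(1+tA)\Pi_X;Y)\Big)\dd\HH(Y). \]
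The second derivatives of $\mathcal G(X,Y;\cdot)$ at $0$ are bounded by $C\kappa^{q-2}|X-Y|^{-2}$. So $T_X$ is defined whenever this function is integrable in $Y$. Suppose that $X=0$ and $\Pi_X=\R^m\times\{0\}$, write $Y=(y,z)$, and identify $P\in\R^{d\times m}$ with the map $(y,z)\mapsto(0,Py)$. The expansion
\[ \dist(Y,\graph tP)^2=|z|^2-2t\langle z,Py\rangle+t^2\big(|Py|^2-|P^Tz|^2\big)+O(t^3) \]
yields
\begin{equation}\label{eq:tension}
 T_0[P]=\Big(\lambda+\int_\Sigma G\Big)|P|^2+q\int_\Sigma\frac{|z|^{q-2}\big(|Py|^2-|P^Tz|^2\big)+(q-2)|z|^{q-4}\langle z,Py\rangle^2}{|Y|^{2q}} .
\end{equation}

\begin{proposition}[High-frequency limit of the second variation]\label{prop:lh}
Let $V$ be a smooth vector field and $g$ a smooth function such that $g|_\Sigma$ has no critical points in $\supp V$. Assume that $\kappa^{q-2}|X-Y|^{-2}$ is integrable over $(\Sigma\cap\supp V)\times\Sigma$. Then $Z_l:=l^{-1}\sin(lg)V$ satisfies
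\[ \lim_{l\to\infty}\delta^2F(\Sigma,Z_l)=\frac12\int_\Sigma T_X[V\otimes\nabla g]\dd\HH(X). \]
\end{proposition}

\begin{proof}
Put $A:=V\otimes\nabla g$. The functions $W_{Z_l}$ are uniformly bounded and vanish unless $X$ or $Y$ lies in $\supp V$. Moreover,
\[ W_{Z_l}-\big(\cos(lg(X))A(X),\ \cos(lg(Y))A(Y),\ 0\big)\to0\qquad\text{for }X\ne Y . \]
By dominated convergence we may replace $W_{Z_l}$ by this triple in the second derivative of~\eqref{eq:pull}. On $\Sigma\cap\supp V$ the Riemann--Lebesgue lemma gives $\cos(lg)\to0$ and $\cos^2(lg)\to\frac12$ weakly-$*$ in $L^\infty$. So the mixed term disappears. The two remaining terms and the second variation of the area add up to the claimed limit.
\end{proof}

\section{Symmetric minimizers}\label{sect:sym}

In this section and the next we assume~\eqref{eq:range}. A stationary submanifold of a subspace is stationary in $\R^n$, since reflection in the subspace shows that the first variation vanishes in the orthogonal directions. So we may work in $\R^{2m+2}=\CC^{m+1}$.

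Let $\Sph\subset\R^{m+1}\subset\CC^{m+1}$ be the real unit sphere. For $N\in\mathbb N$ and $S=-S$ close to $\Sph$ we put
\[ \Sigma(S):=\bigcup_{l=0}^{N-1}\ex^{i\pi l/N}S,\qquad \Sigma_0:=\Sigma(\Sph). \]
The link $\Sigma_0$ is an orbit of a group of isometries. Let $\ee:=\TP(\Sigma_0)/\HH(\Sigma_0)$, and fix $\lambda:=(q-2m)\ee/m$ as in~\eqref{eq:lambda}. Let $e_0\in\Sph$ and $\nu:=ie_0$. Near $e_0$ and for large $N$, the link is a stack of almost parallel sheets, piled up in the direction $\nu$.

\begin{lemma}[Tension of the stack]\label{lem:stack}
For large $N$ there are $\tau_*,c_*>0$ such that the tension of $\Sigma_0$ satisfies
\[ T_{e_0}[\nu\otimes\xi]=-\tau_*|\xi|^2\quad\text{for }\xi\in\Pi_{e_0},\qquad T_{e_0}[P]\ge c_*|P|^2\quad\text{if }P^T\nu=0 . \]
\end{lemma}

\begin{proof}
The quotient $T_{e_0}/\ee$ is invariant under dilations if $\lambda$ is adjusted according to~\eqref{eq:lambda}. After a dilation by $N/\pi$ about $e_0$, the links converge smoothly on compact sets to $\Pi_{e_0}+\mathbb Z\nu$.

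We may pass to the limit in~\eqref{eq:tension}. Indeed, the dilated links have area at most $Cs^{m+1}$ in balls of radius $s\ge1$, the integrands are bounded by $C|Y|^{-q}$, and $q>m+1$. The ball of radius $\frac12$ meets only one sphere. There the integrands are bounded by $CN^{2-q}|Y|^{-2}$, which is integrable since $m\ge3$.

Integration by parts gives, for $t\ne0$,
\begin{equation}\label{eq:moments}
 \frac{2q-m-2}{t^2}\int_{\R^m}\frac{y_1^2\dd y}{(t^2+|y|^2)^q}
 =\int_{\R^m}\frac{\mathrm dy}{(t^2+|y|^2)^q}
 =\frac{2q}m\int_{\R^m}\frac{|y|^2\dd y}{(t^2+|y|^2)^{q+1}} .
\end{equation}
As $\lambda+\int G=\lambda+2\ee=q\ee/m$, we arrive at
\[ \lim_{N\to\infty}\frac{T_{e_0}[P]}{q\ee}=\Big(\frac1m+\frac1{2q-m-2}\Big)|P|^2+\Big(\frac{q-2}{2q-m-2}-1\Big)|P^T\nu|^2 . \]
This is positive definite on $\{P^T\nu=0\}$. For $P=\nu\otimes\xi$ with $|\xi|=1$ it equals $\frac1m-1+\frac{q-1}{2q-m-2}$, which is negative if and only if $q(m-2)>m^2-2$. For $m=3$ this means $q>7$, and for $m\ge4$ it follows from $q>2m$. By symmetry, $T_{e_0}[\nu\otimes\xi]$ depends only on $|\xi|$.
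\end{proof}

So $\Sigma_0$ is unstable in the direction $\nu$. It is stable, however, as long as $S$ stays in $\R^{m+1}$.

\begin{lemma}[Stability under real deformations]\label{lem:stable}
Let $N$ be large. If $\psi\in C^1(\Sph)$ is even, non-zero, and small enough in $C^1$, then $S_\psi:=\{\ex^{\psi(\xi)}\xi:\xi\in\Sph\}$ satisfies $F(\Sigma(S_\psi))>F(\Sigma_0)$.
\end{lemma}

\begin{proof}
For $\xi,\tilde\xi\in\Sph$ let $s$ be their geodesic distance, and write $\psi=\psi(\xi)$ and $\tilde\psi=\psi(\tilde\xi)$. Every kernel $L\ge0$ depending only on $s$ satisfies
\begin{equation}\label{eq:geod}
 \iint L\,(\psi-\tilde\psi)^2\le\frac1m\Big(\int Ls^2\dd\tilde\xi\Big)\int|\nabla\psi|^2 .
\end{equation}
This follows from the Cauchy--Schwarz inequality along geodesics and the invariance of the measure on the unit tangent bundle under the geodesic flow.

Let $\theta$ run through $\frac\pi N\mathbb Z\cap(-\frac\pi2,\frac\pi2]$ and put $D:=|\ex^{i\theta}\tilde\xi-\xi|^2=2-2\cos\theta\,\langle\xi,\tilde\xi\rangle$. Note that $s^2+\sin^2\theta\le CD$. We have
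\[ \tfrac1NF(\Sigma(S_\psi))=\lambda\HH(S_\psi)+\sum_\theta\iint I_\theta(\psi)\dd\xi\dd\tilde\xi, \]
where
\begin{gather*}
 I_\theta(\psi)=\frac{(\sin^2\theta+h^2)^{q/2}\,\ex^{(m-q)\psi+m\tilde\psi}}{\big(D+2\cosh(\psi-\tilde\psi)-2\big)^q}\sqrt{1+|\nabla\psi|^2}\sqrt{1+|\nabla\tilde\psi|^2},\\
 h=\frac{-\frac12D+1-\ex^{\psi-\tilde\psi}-\cos\theta\,\langle\nabla\psi,\tilde\xi-\xi\rangle}{\sqrt{1+|\nabla\psi|^2}} .
\end{gather*}
Abbreviate $W:=(\psi,\tilde\psi,\nabla\psi,\nabla\tilde\psi,(\psi-\tilde\psi)/s)$.

First let $\theta\ne0$. Replace $\psi$ by $t\psi$ and differentiate at $t=0$. Then $h=-D/2$, $|\dot h|\le CD^{1/2}|W|$, and $|\ddot h|\le CD|W|^2$. The factor $(\sin^2\theta+h^2)^{q/2}$ is convex in $h$. So its first derivative is $O(D^{(q+1)/2}|W|)$ and its second derivative is at least $-CD^{q/2+1}|W|^2$. The exponential factor is convex in $t$, and the other factors have vanishing first derivatives. Hence
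\[ \partial_t^2\big|_{t=0}I_\theta(t\psi)\ge I_\theta(0)\Big(|\nabla\psi|^2+|\nabla\tilde\psi|^2-2q\frac{(\psi-\tilde\psi)^2}D\Big)-CD^{(1-q)/2}|W|^2 . \]
The dilation used in Lemma~\ref{lem:stack} shows that $\ee$ is comparable to $N^{q-m}$. Together with~\eqref{eq:moments} and $q-1>m+1$ it also shows that, as $N\to\infty$,
\begin{gather*}
 \sum_{\theta\ne0}\int I_\theta(0)\dd\tilde\xi=\ee+o(\ee),\qquad
 \sum_{\theta\ne0}\int I_\theta(0)\frac{s^2}D\dd\tilde\xi=\frac{m}{2q}\,\ee+o(\ee),\\
 \sum_{\theta\ne0}\int D^{(1-q)/2}\dd\tilde\xi=o(\ee).
\end{gather*}
By~\eqref{eq:geod}, the terms with $\theta\ne0$ therefore have second variation at least $\ee\int|\nabla\psi|^2-o(\ee)\|\psi\|_{H^1}^2$. The area term contributes $\lambda\int(m^2\psi^2+|\nabla\psi|^2)$. For fixed $N$ all these integrands are smooth, so their Taylor remainder is at most $C_N\|\psi\|_{C^1}\|\psi\|_{H^1}^2$.

For $\theta=0$ we have $I_0(\psi)=|g_\psi|^q$, where $g_0=-\frac12$ and $s\,g_\psi$ is a smooth function of $W$ with uniformly bounded derivatives. By convexity,
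\[ I_0(\psi)\ge I_0(0)+q|g_0|^{q-2}g_0\,(g_\psi-g_0), \]
and $g_\psi-g_0$ is linear in $\psi$ up to $O(|W|^2/s)$. By~\eqref{eq:geod} the integral of this error is at most $C\|\psi\|^2_{H^1}$, with $C$ independent of $N$.

The sum of all linear terms is a rotation invariant bounded functional of $\psi\in H^1$, hence a multiple of $\int\psi$. It vanishes on constants by the choice of $\lambda$, so it is zero. Altogether
\[ \tfrac1N\big(F(\Sigma(S_\psi))-F(\Sigma_0)\big)\ge\big(\tfrac12\lambda-o(\ee)-C-C_N\|\psi\|_{C^1}\big)\|\psi\|_{H^1}^2 . \]
Since $\lambda=(q-2m)\ee/m\to\infty$, the claim follows.
\end{proof}

From now on $N$ is fixed such that both lemmas apply. Split $\R^{m+1}=\R^2\times\R^{m-1}$ and take $e_0$ in the second factor. For even $K$ let $\Theta$ be the rotation of the first factor by the angle $\pi/K$. Real matrices act complex linearly on $\CC^{m+1}$, and we define
\[ \gamma(X):=\overline{\Theta X}. \]
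Let $H_K$ be the group generated by $\gamma$ and $O(m-1)$. It contains $-\mathrm{id}$ because $K$ is even. Let $\Gamma_K$ be the compact group generated by $H_K$ and $\ex^{i\pi/N}$.

We fix a small $\eps_0>0$. Let $\mathcal A_K$ be the class of all links $\Sigma(S)$, where $S$ is the graph of an $H_K$-equivariant normal vector field on $\Sph$ of $C^1$-norm at most $\eps_0$. These links are embedded and $\Gamma_K$-invariant, and $\Sigma_0\in\mathcal A_K$. For $X\in\CC^{m+1}$ we write $\operatorname{Re}X=(x',x^\flat)\in\R^2\times\R^{m-1}$ and denote the polar angle of $x'$ by $\vartheta$.

\begin{proposition}[Symmetric minimizers]\label{prop:min}
The functional $F$ has a minimizer $\Sigma_K=\Sigma(S_K)$ in $\mathcal A_K$. As $K\to\infty$, we have $\Sigma_K\to\Sigma_0$ in $C^1$ and $\TP(\Sigma_K)\to\TP(\Sigma_0)$. For large $K$, the link $\Sigma_K$ is stationary, and
\begin{equation}\label{eq:second}
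 \int_{S_K}\zeta(|x'|)^2\cos^2(K\vartheta)\;T_X\Big[ix^\flat\otimes\frac{x'}{|x'|}\Big]\dd\HH(X)\ge0
\end{equation}
for each $\zeta\in C_c^\infty((0,\frac12))$ such that $\kappa^{q-2}|X-Y|^{-2}$ is integrable over $\{X\in S_K:|x'|\in\supp\zeta\}\times\Sigma_K$.
\end{proposition}

\begin{proof}
The links in $\mathcal A_K$ are graphs at a fixed scale about each of their points. By~\eqref{eq:morrey}, those with $F\le F(\Sigma_0)$ are bounded in $C^{1,\alpha}$, uniformly in $K$. By Fatou's lemma $F$ is lower semi-continuous under $C^1$-convergence. So minimizers exist, and every sequence of them has a $C^1$-convergent subsequence.

As $K\to\infty$, the map $\gamma$ tends to complex conjugation. Any limit of the $S_K$ thus lies in $\R^{m+1}$ and has the form $S_\psi$ with $\psi$ even, $\|\psi\|_{C^1}\le C\eps_0$, and $F(\Sigma(S_\psi))\le F(\Sigma_0)$. Lemma~\ref{lem:stable} gives $\psi=0$. Convergence of the energy follows from $F(\Sigma_K)\le F(\Sigma_0)$ and lower semi-continuity.

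For large $K$ the constraint involving $\eps_0$ is therefore inactive. So $\delta F(\Sigma_K,Z)=0$ and $\delta^2F(\Sigma_K,Z)\ge0$ for all $\Gamma_K$-equivariant $Z$. Averaging a vector field over $\Gamma_K$ does not change the first variation, hence $\Sigma_K$ is stationary.

Near $\Sph$ let $V:=\zeta(|x'|)\cos(K\vartheta)\,ix^\flat$ and $g:=|x'|$. Then $V$ is $H_K$-equivariant, and $g$ is invariant and smooth near $\supp V$. We transfer both to the other components by means of $\ex^{i\pi/N}$. Proposition~\ref{prop:lh} now gives~\eqref{eq:second}.
\end{proof}

\section{Singularities}\label{sect:sing}

We study $S_K$ near its \emph{axis} $S_K\cap\{x'=0\}$. The point $X_*$ of $S_K$ over $e_0$ is fixed by $\gamma$. So $X_*=\ell e_0$ with $\ell\in\R$ close to $1$, and the axis is the round sphere $O(m-1)X_*$. For some fixed $R\le\frac18$ and all large $K$, the link $\Sigma_K$ is a graph at scale $R$ about $X_*$, parametrized by
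\[ (\ell+\rho(x))e_0+x+i\mu(x),\qquad x=(x',x'')\in e_0^\perp=\R^2\times\R^{m-2}. \]
Here $u=(\rho,\mu)$ takes values in $\R\times\R^{m+1}$ and converges in $C^1$ to $(\sqrt{1-|x|^2}-1,0)$ as $K\to\infty$. We write $D'$ and $D''$ for the derivatives in $x'$ and $x''$. Unless stated otherwise, constants in this section depend only on $m$, $q$, and the choices of $N$, $\eps_0$, and $R$.

Invariance under $\gamma$ means
\begin{equation}\label{eq:symm}
 \rho(\Theta x)=\rho(x),\qquad\mu(\Theta x)=-\Theta\mu(x).
\end{equation}
Thus $|D\mu(\Theta x)+D\mu(x)|\le\frac{2\pi}K|D\mu(x)|$, and for $K\ge8$
\begin{equation}\label{eq:odd}
 |D\mu(x)|\le|D\mu(\Theta x)-D\mu(x)| .
\end{equation}
For a unit vector $e_l\in\R^{m-2}$, the Killing field $X\mapsto X_0e_l-X_le_0$ is tangent to $S_K$. In terms of $u$ this reads $(\ell+\rho)\partial_lu=(-x_l,\mu_0e_l-\mu_le_0)$. Hence
\begin{equation}\label{eq:axis}
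 |D''u(x)|\le C|x| .
\end{equation}
These three relations imply $Du(0)=0$.

Let $\omega:=\mu_0$ be the component of $u$ in the unstable direction $\nu$, and let $v$ collect all other components. Let $\Phi_r$ be the far field~\eqref{eq:far} for the weight of type~(a). The \emph{tension at scale $r$} is the bilinear form
\[ \TT_r:=\partial_P^2\Phi_r(0,0,0). \]
It is invariant under $\gamma$ and under the element of $O(m-1)$ that fixes $e_0$ and reverses $\R^{m-2}$.

Consider matrices $P=(P_\omega,P_v)$ that vanish on $\R^{m-2}$, that is, possible values of $D'u$. The map $\gamma$ acts on the part belonging to $\omega$ with eigenvalues $-\ex^{\pm i\pi/K}$. On the parts belonging to $\rho$ and to the $\R^2$-component of $\mu$ it has the different eigenvalues $\ex^{\pm i\pi/K}$, $-1$, and $-\ex^{\pm2i\pi/K}$. The second symmetry reverses the remaining part and fixes the others. Consequently there is a number $\tau(r)$ such that
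\begin{equation}\label{eq:block}
 \TT_r[P,P]=-\tau(r)|P_\omega|^2+\TT_r[P_v,P_v]\qquad\text{if }P|_{\R^{m-2}}=0 .
\end{equation}

\begin{proposition}[The tension stays negative]\label{prop:cascade}
For every sufficiently small $\delta>0$ there is $r_0>0$ such that, for all large even $K$,
\[ \tau(8^{-j}r_0)\ge(1-\delta)^j\tau(r_0)>0\qquad\text{for all }j\ge0 . \]
\end{proposition}

Theorem~\ref{thm:sing} will follow at the end of this section by comparing this statement with~\eqref{eq:second}. The proof of the proposition is an induction over the scales, based on two lemmas. We set
\[ a(r):=\sup_{B_r}|Du|,\qquad E(r):=r^{-m}\Big(\int_{B_r}|D'v|^2+\int_{B_r}\int_{B_r}|k_u|^q\Big). \]
Since $\sg(q-2)=q-m$, we can fix $\beta\in(\sg,1)$ with
\begin{equation}\label{eq:beta}
 \beta(q-1)<q-m+1,\qquad\beta(q-3)<q-m .
\end{equation}

\begin{lemma}[Freezing the far field]\label{lem:freeze}
For $r\le R$ we have
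\begin{equation}\label{eq:incr}
 (\TT_{r/8}-\TT_r)[P,P]=\int_{B_r\setminus B_{r/8}}\frac{f_{kk}(U_u(0,y))[Py,Py]}{|y|^4}\dd y+O\big(a(r)^{q-1}r^{m-q}\big)|P|^2 .
\end{equation}
In particular $|\TT_{r/8}-\TT_r|\le Ca(r)^{q-2}r^{m-q}$. Assume in addition that, for some $b$,
\begin{equation}\label{eq:env}
 a(r)\le b\le r^{\sg},\qquad a(s)\le8b(s/r)^\beta+2s\quad\text{for }r\le s\le R .
\end{equation}
Then every $\varphi\in C^1_c(B_{r/2},\R^d)$ with $k_\varphi\in L^q_{\mathrm{loc}}$ satisfies
\begin{equation}\label{eq:frozen}
 \Big|\int_{B_r}\int_{B_r}Df(U_u)\cdot U_\varphi+\int\TT_r[Du,D\varphi]\Big|\le C\big(b^{q-1}r^{m-q}+r\big)r^m\|D\varphi\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi_r=\Phi_R+\int_{B_R\setminus B_r}\Psi^y\dd y$, where $\Phi_R$ is bounded in $C^3$. The function $\Psi^y(x,z,P)$ is a sum of two values of $f$, with $k$-arguments
\[ \frac{u(y)-z-P(y-x)}{|y-x|^2}\qquad\text{and}\qquad\frac{z-u(y)-Du(y)(x-y)}{|y-x|^2} . \]
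Let $s:=|y|\ge r$. At $(x,z,P)=0$ both arguments are $O(a(s)/s)$. By~\eqref{eq:struc}, all terms of $\partial_P^2\Psi^y(0)$ other than the one displayed in~\eqref{eq:incr} are $O(a(s)^{q-1}s^{-q})$. This proves~\eqref{eq:incr}.

Now let $|x|\le r/2$, $|z|\le br$, $|P|\le b$, and put $a_s:=\max\{a(s),b\}\le1$. Then~\eqref{eq:struc} gives
\begin{gather*}
 |\partial_z\Psi^y|+|\partial_x\partial_P\Psi^y|\le Ca_s^{q-1}s^{-q-1},\\
 |\partial_z\partial_P\Psi^y|\le Ca_s^{q-2}s^{-q-1},\qquad|\partial_P^3\Psi^y|\le Ca_s^{q-3}s^{-q}.
\end{gather*}
By Taylor's formula, both $r|\partial_z\Phi_r|$ and $|\partial_P\Phi_r-\partial_P\Phi_r(0)-\TT_rP|$ are bounded at $(x,z,P)$ by
\[ C(r+b^2)+C\int_r^R\Big(\frac rs\,a_s^{q-1}+b^2a_s^{q-3}\Big)s^{m-q}\,\frac{\mathrm ds}s . \]
We insert~\eqref{eq:env}. By~\eqref{eq:beta}, the term $8b(s/r)^\beta$ contributes at most $Cb^{q-1}r^{m-q}$. Since $m\ge3$, the term $2s$ contributes at most $C(r+b^2|\log r|)$. Moreover $b^2|\log r|\le Cr$, because $2\sg>1$. The constant $\partial_P\Phi_r(0)$ integrates to zero against $D\varphi$, so~\eqref{eq:frozen} follows from~\eqref{eq:el}.
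\end{proof}

The next estimate has a small factor in front of every occurrence of $E(r)$, provided that $b$ is small enough. This is achieved by a test function that cuts off the radial derivative of the rotationally symmetric part of $u$, rather than this part itself.

\begin{lemma}[Energy decay]\label{lem:decay}
Assume~\eqref{eq:env}, $\tau(r)>0$, $|\TT_r|\le C|\log r|$, and
\begin{equation}\label{eq:pos}
 \tfrac12c_*|P_v|^2\le\TT_r[P_v,P_v]\le C|P_v|^2\qquad\text{if }P|_{\R^{m-2}}=0 .
\end{equation}
Then
\begin{multline*}
 E(r/8)\le C\Big(\big(b+\tfrac1K\big)E(r)+E(r)^{1-1/q}\big(b^qr^{m-q}\big)^{1/q}\\
 +b^qr^{m-q}+\tau(r)\sup_{B_r}|D\omega|^2+br|\log r|\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\zeta=\zeta(|x'|,x'')\in C_c^\infty(B_{r/2},[0,1])$ be a product of standard cut-off functions in $|x'|$ and $|x''|$, with $\zeta=1$ on $B_{r/8}$. Let $\bar u(s)$ be the mean of $u$ over the circle $\{|x'|=s,\ x''=0\}$. We test~\eqref{eq:frozen} with
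\[ \varphi:=\zeta u+\varphi_0,\qquad\varphi_0(x):=\int_{|x'|}^\infty\partial_s\zeta(s,x'')\,\bar u(s)\dd s . \]
The function $\varphi_0$ belongs to $C^2_c(B_{r/2})$ and satisfies $|D^i\varphi_0|\le Cbr^{1-i}$ for $i\le2$. So $|D\varphi|\le Cb$, and by~\eqref{eq:prod}
\begin{equation}\label{eq:test}
 k_\varphi=\zeta(x)k_u+O(b/r)\quad\text{on }B_r\times B_r,\qquad D'\varphi=\zeta D'u+(u-\bar u)\otimes D'\zeta .
\end{equation}
From~\eqref{eq:struc} we get
\[ Df(U_u)\cdot U_\varphi\ge c\,\zeta(x)|k_u|^q-Cb|k_u|^q-C\frac br|k_u|^{q-1}. \]
After integration and division by $r^m$, the two negative terms are bounded by $CbE(r)$ and, by H\"older's inequality, $CE(r)^{1-1/q}(b^qr^{m-q})^{1/q}$.

We turn to the tension term. Its coefficients are constant, and $\int\partial_iu\otimes\partial_l\varphi=\int\partial_lu\otimes\partial_i\varphi$. So in every term that contains an $x''$-derivative we can let such a derivative fall on $u$. By~\eqref{eq:axis} these terms are $O(br^{m+1}|\log r|)$.

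It remains to estimate $\int\TT_r[D'u,D'\varphi]$, which splits according to~\eqref{eq:block}. By~\eqref{eq:symm} we have $\bar\omega=0$. So the $\omega$-component of $\varphi$ is $\zeta\omega$, and its contribution is at least $-Cr^m\tau(r)\sup_{B_r}|D\omega|^2$.

Again by~\eqref{eq:symm}, on each circle about the axis all non-constant Fourier modes of $v$ have frequency at least $K-1$. By~\eqref{eq:axis}, the mean of $v$ over such a circle differs from $\bar v$ by $O(r^2)$. Wirtinger's inequality yields
\[ \|v-\bar v\|_{L^2(B_r)}\le\frac{Cr}K\|D'v\|_{L^2(B_r)}+Cr^{2+m/2}. \]
By~\eqref{eq:pos} and~\eqref{eq:test}, the contribution of $v$ is thus at least
\[ \tfrac12c_*\int_{B_{r/8}}|D'v|^2-Cr^m\big(\tfrac1KE(r)+br\big). \]
Inserting these estimates into~\eqref{eq:frozen} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cascade}]
We choose $\delta$ small, then $r_0$ small depending on $\delta$, and finally $K$ large depending on both. The constants $c,C$ do not depend on these choices. Let
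\[ r_j:=8^{-j}r_0,\qquad\tau_j:=\tau(r_j),\qquad A_j:=\tau_j^{1/(q-2)}r_j^{\sg},\qquad b_j:=\delta^{1+\alpha/2}A_j, \]
so that $A_j^{q-2}r_j^{m-q}=\tau_j$. We prove by induction that
\begin{gather}
 0<\tau_j\le3\tau_*,\qquad|\tau_j-\tau_{j-1}|\le\delta\tau_{j-1}\ \text{ if }j\ge1,\label{eq:h1}\\
 a(r_j)\le b_j,\qquad\sup_{B_{r_j}}|D\omega|\le\delta^qA_j,\label{eq:h2}\\
 E(r_j)\le\delta^q\tau_jA_j^2 .\label{eq:h3}
\end{gather}

\emph{Step 1: The initial scale.} As $K\to\infty$, the form $\TT_{r_0}$ converges to the corresponding form of $\Sigma_0$. The latter tends to $T_{e_0}$ as $r_0\to0$. By Lemma~\ref{lem:stack} we may assume that $\frac12\tau_*\le\tau_0\le2\tau_*$, $|\TT_{r_0}|\le C$, and $\TT_{r_0}[P_v,P_v]\ge\frac34c_*|P_v|^2$.

By $C^1$-convergence we may also assume that $a(s)\le2s$ for $r_0\le s\le R$, and that $D\omega$ is as small as we like. Convergence of the total energy, together with Fatou's lemma for the pairs outside $B_{r_0}\times B_{r_0}$, gives $\limsup_K\int_{B_{r_0}}\int_{B_{r_0}}|k_u|^q\le Cr_0^{2m}$. So $E(r_0)\le Cr_0^2$ for large $K$. Since $\sg<1$, the claims hold for $j=0$.

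Now suppose that they hold up to $j$.

\emph{Step 2: The tension.} By Lemma~\ref{lem:freeze},
\[ |\tau_{j+1}-\tau_j|\le Cb_j^{q-2}r_j^{m-q}\le C\delta^{q-2}\tau_j\le\delta\tau_j . \]
Likewise $|\TT_{r_j}|\le C(1+j)\le C|\log r_j|$.

For $i\le j$ we have $b_i\le r_i^{\sg}$. So the error terms in~\eqref{eq:incr} at the scales $r_0,\dots,r_j$ add up to at most $Cr_0^{\sg}|P|^2$, while the main terms are non-negative. This gives $\tau_{j+1}\le3\tau_*$, which completes~\eqref{eq:h1} for $j+1$. It also gives the lower bound in~\eqref{eq:pos} for $r=r_j$.

For the upper bound we sum~\eqref{eq:incr} over the scales and over $P=\nu\otimes\xi$, with $\xi$ in an orthonormal basis of $\R^2$. By~\eqref{eq:struc} and $\tau_j>0$,
\[ c\int_{B_{r_0}\setminus B_{r_j}}|k_u(0,y)|^{q-2}\frac{|y'|^2}{|y|^4}\dd y\le2(\tau_0-\tau_j)+Cr_0^{\sg}\le C . \]
This integral dominates the sum of the main terms for every unit matrix $P$ vanishing on $\R^{m-2}$. Hence~\eqref{eq:pos} holds for $r=r_j$.

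\emph{Step 3: The slope.} Since $\beta>\sg$, for small $\delta$ the bounds~\eqref{eq:h1} imply
\begin{equation}\label{eq:slow}
 A_i\le(r_i/r_j)^\beta A_j\quad(i\le j),\qquad A_{j+1}\ge cA_j,\qquad\min\{A_j,\tau_jA_j\}\ge cr_j^\beta .
\end{equation}
From~\eqref{eq:h3} and~\eqref{eq:morrey} we get
\[ r_j^\alpha\,[Du]_{C^\alpha(B_{r_j/2})}\le C\big(r_j^{q-m}E(r_j)\big)^{1/q}\le C\delta A_j . \]
Let $x\in B_{r_{j+1}}$. By~\eqref{eq:odd} and~\eqref{eq:axis} we have $|D\mu(x)|\le CK^{-\alpha}A_j$ and $|D''\rho(x)|\le Cr_j\le Cr_0^{1-\beta}A_j$. Comparing $D'\rho(x)$ with its mean over the ball of radius $\delta r_j$ about $x$ gives
\[ |D'\rho(x)|\le C\delta^{1+\alpha}A_j+C\delta^{-m/2}E(r_j)^{1/2}\le C\big(\delta^{1+\alpha}+\delta^{(q-m)/2}\big)A_j . \]
As $(q-m)/2>2$, this proves~\eqref{eq:h2} for $j+1$.

\emph{Step 4: The energy.} By~\eqref{eq:h2}, \eqref{eq:slow}, and Step~1, condition~\eqref{eq:env} holds with $r=r_j$ and $b=b_j$. We apply Lemma~\ref{lem:decay} and use $b_j^qr_j^{m-q}=\delta^{q\alpha/2}\,\delta^q\tau_jA_j^2$ as well as~\eqref{eq:slow}. This gives
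\[ E(r_{j+1})\le C\Big(\delta^{\alpha/2}+\frac1K+\delta^{-q}r_j^{1-\beta}|\log r_j|\Big)\delta^q\tau_jA_j^2 . \]
The bracket is as small as we like, uniformly in $j$, and $\tau_jA_j^2\le C\tau_{j+1}A_{j+1}^2$. So~\eqref{eq:h3} holds for $j+1$.

The induction is complete, and~\eqref{eq:h1} implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $\eps:=(q-2)(\sigma-\sg)>0$. We apply Proposition~\ref{prop:cascade} with $\delta$ so small that $1-\delta>8^{-\eps}$, and fix a large even $K$. By Proposition~\ref{prop:min}, $\Sigma_K$ is stationary.

Suppose that $\Sigma_K$ is of class $C^{1,\sigma}$ near some point of the axis. By symmetry it is so near the whole axis. For $X$ close to the axis and all $Y\in\Sigma_K$ we then have
\[ \kappa(X,Y)^{q-2}|X-Y|^{-2}\le C|X-Y|^{(\sigma-1)(q-2)-2}=C|X-Y|^{\eps-m}, \]
where constants may now depend on $K$. Hence $T_X$ is defined and continuous near the axis, and $\TT_r[P,P]=T_{X_*}[P]+O(r^\eps)|P|^2$. In particular,
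\[ \tau(8^{-j}r_0)=\tau_\infty+O(8^{-\eps j}),\qquad\text{where }T_{X_*}[\nu\otimes\xi]=-\tau_\infty|\xi|^2\ \text{ for }\xi\in\R^2 . \]
Proposition~\ref{prop:cascade} and the choice of $\delta$ force $\tau_\infty>0$.

At $X_*$ we have $ix^\flat=\ell\nu$. By continuity and $O(m-1)$-invariance, $T_X[ix^\flat\otimes\xi]<0$ for all unit vectors $\xi\in\R^2$ and all $X\in S_K$ close to the axis. This contradicts~\eqref{eq:second} for any $\zeta\ne0$ supported close to $0$.
\end{proof}

\section{Bootstrapping}\label{sect:boot}

It remains to prove Theorem~\ref{thm:sob}. Let $m\ge3$ and $q>2m$, and let $\Sigma$ be stationary with $\HH(\Sigma)=1$ and $\TP(\Sigma)\le M$. By~\cite[Thm.~1.4]{SM2} there is $R=R(m,n,q,M)>0$ such that $\Sigma$ is a graph at scale $R$ about each of its points. We fix one such patch. By~\eqref{eq:lambda} the multiplier is bounded in terms of $M$, so all constants below are uniform in $\Sigma$ and in the patch. We write $\Delta_hu:=u(\cdot+h)-u$ and consider the energy density
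\[ \ee(x):=\int_{B_R}\big(|k_u(x,y)|^q+|k_u(y,x)|^q\big)\dd y . \]

\begin{lemma}[Estimate for differences]\label{lem:diff}
Let $t\le R/16$, $p\in(2,\infty]$, and $\ee\in L^{p/(p-2)}(B_{7t})$. Then
\[ \int_{B_t}\int_{B_t}|k_{\Delta_hu}|^q\le C\big(|h|^2+\|\Delta_hu\|_{W^{1,p}(B_{6t})}^2\big)\qquad\text{for }|h|\le t, \]
where $C$ also depends on $t$, $p$, and the norm of $\ee$.
\end{lemma}

\begin{proof}
Let $\varphi:=\Delta_hu$ and $\eta:=\zeta^4$, where $\zeta\in C_c^\infty(B_{2t},[0,1])$ equals $1$ on $B_t$. We use a weight of type~(b) with $\chi_0=1$ on $B_{2t}$ and $\supp\chi_0\subset B_{4t}$, and test~\eqref{eq:el} with $\Delta_{-h}(\eta\varphi)$. Since $\chi$ is translation invariant and $\Phi$ is of class $C^2$,
\[ \iint\chi\,\mathbb A[U_\varphi,U_{\eta\varphi}]\le C\big(|h|^2+\|\varphi\|^2_{W^{1,2}(B_{2t})}\big),\qquad\mathbb A:=\int_0^1D^2f(U_u+sU_\varphi)\dd s . \]
Only pairs in $B_{6t}\times B_{6t}$ contribute. With $\Lambda:=|k_u|+|k_{u+\varphi}|$, we infer from~\eqref{eq:struc} that
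\[ c\Lambda^{q-2}\le\mathbb A_{kk}\le C\Lambda^{q-2},\qquad|\mathbb A_{kw}|\le C\Lambda^{q-1},\qquad|\mathbb A_{ww}|\le C\Lambda^q . \]
Put $z:=|\varphi(x)|+|\varphi(y)|+|w_\varphi|$. As $|D\eta|+|D^2\eta|\le C\zeta^2$, the product rule~\eqref{eq:prod} gives
\[ |k_{\eta\varphi}-\eta(x)k_\varphi|+|w_{\eta\varphi}|\le C\big(\zeta(x)^2+|y-x|\big)z . \]
Moreover $|y-x||k_\varphi|\le2z$. Young's inequality leads to
\[ \mathbb A[U_\varphi,U_{\eta\varphi}]\ge c\,\eta(x)\Lambda^{q-2}|k_\varphi|^2-C(1+\Lambda^q)z^2 . \]
Let $g$ be the sum of $|\varphi|$ and the maximal function of $|D\varphi|$ restricted to $B_{6t}$. Then $z\le C(g(x)+g(y))$. So the integral of $(1+\Lambda^q)z^2$ is at most
\[ C\int_{B_{6t}}\big(1+\ee(x)+\ee(x+h)\big)g(x)^2\dd x\le C\|\varphi\|^2_{W^{1,p}(B_{6t})}. \]
Since $|k_\varphi|\le\Lambda$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
(i) All estimates below hold on balls about $0$, which shrink finitely many times.

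We first improve the integrability of $\ee$. By~\eqref{eq:morrey}, \eqref{eq:nik}, and interpolation,
\[ \|\Delta_hu\|_{W^{1,p}}\le C|h|^{\alpha+m/p}\qquad\text{for }q\le p\le\infty . \]
Suppose that $\ee\in L^{p/(p-2)}$ for some such $p$. This is true for $p=\infty$. Define $\tilde\ee$ like $\ee$, but integrating only over $|y-x|<t/2$, so that $\ee-\tilde\ee$ is bounded. The triangle inequality and Lemma~\ref{lem:diff} give
\[ \big\|\Delta_h\big(\tilde\ee^{1/q}\big)\big\|_{L^q(B_{t/2})}^q\le2\int_{B_t}\int_{B_t}|k_{\Delta_hu}|^q\le C|h|^{2(\alpha+m/p)} . \]
By the fractional Sobolev embedding, $\ee\in L^{\tilde p/(\tilde p-2)}$ for all $\tilde p\ge q$ with $1/\tilde p<1/p+\alpha/m$. After finitely many steps we reach $p=q$.

Now suppose that $\|\Delta_hDu\|_{L^q}\le C|h|^s$ for some $s<\sg$. This is true for $s=1-m/q$. We apply~\eqref{eq:nik} to $\Delta_hu$ and use Lemma~\ref{lem:diff} with $p=q$ to get
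\[ \|\Delta_h^2Du\|_{L^q}\le C|h|^{\tilde s},\qquad\tilde s:=1-\frac mq+\frac{2s}q . \]
Since $\tilde s<\sg<1$, the same bound holds for first differences; one iterates the identity $2\Delta_h=\Delta_{2h}-\Delta_h^2$. The map $s\mapsto\tilde s$ is a contraction with fixed point $\sg$. So after finitely many steps $s>\sigma$, which bounds $Du$ in $W^{\sigma,q}$ on a ball of controlled size. Covering $\Sigma$ by a controlled number of such patches proves~(i).

(ii) We take the links $\Sigma_K$ of Proposition~\ref{prop:min}. Their areas and energies converge, so the normalization of the area is immaterial. Suppose that $[\Sigma_K]_\sigma$ is bounded along a subsequence for some $\sigma>\sg$. In each graph patch we then have $\|\Delta_hDu\|_{L^q}\le C|h|^\sigma$, hence $\|k_u(\cdot,\cdot+h)\|_{L^q}\le C|h|^{\sigma-1}$. By H\"older's inequality,
\[ \iint_{|X-Y|<t}\kappa^{q-2}|X-Y|^{-2}\le Ct^{(q-2)(\sigma-\sg)} \]
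uniformly in $K$. So~\eqref{eq:second} applies to every $\zeta$, and close pairs contribute uniformly little to it. The contribution of the pairs with $|X-Y|\ge t$ converges, by $C^1$-convergence and because $\cos^2(K\vartheta)$ tends weakly to $\frac12$. We conclude that the tension of $\Sigma_0$ satisfies
\[ \int_{\Sph}\zeta(|x'|)^2\;T_X\Big[ix^\flat\otimes\frac{x'}{|x'|}\Big]\dd\HH(X)\ge0 . \]
For $\zeta\ne0$ supported close to $0$ this contradicts Lemma~\ref{lem:stack}.
\end{proof}

\appendix
\section{Embedding estimates}\label{sect:app}

The following bounds are versions of known facts on the energy space~\cite{B,SM2}. We include the short proof in order to have them in a local form.

\begin{lemma}[Morrey and Nikol'ski\u\i\ estimates]
Let $q>2m$ and $\varphi\in C^1(B_r,\R^d)$. With $C$ independent of $r$,
\begin{align}
 [D\varphi]_{C^\alpha(B_{r/2})}&\le C\|k_\varphi\|_{L^q(B_r\times B_r)},\label{eq:morrey}\\
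 \|D\varphi(\cdot+h)-D\varphi\|_{L^q(B_{r/2})}&\le C|h|^{1-m/q}\|k_\varphi\|_{L^q(B_r\times B_r)}\qquad\text{for }|h|\le r/4 .\label{eq:nik}
\end{align}
\end{lemma}

\begin{proof}
Let $\varrho_t$ be a standard mollifier supported in $B_t$, and let $x\in B_t(x_0)\subset B_r$. Then
\[ (\varrho_t*D\varphi)(x_0)-D\varphi(x)=\int|y-x|^2\,k_\varphi(x,y)\otimes D\varrho_t(x_0-y)\dd y, \]
and therefore
\[ |(\varrho_t*D\varphi)(x_0)-D\varphi(x)|^q\le Ct^{q-m}\int_{B_t(x_0)}|k_\varphi(x,y)|^q\dd y . \]
Averaging over $x\in B_t(x_0)$ and using Campanato's characterization of H\"older continuity gives~\eqref{eq:morrey}. For~\eqref{eq:nik} we take $t=2|h|$, apply the estimate to $x=x_0$ and $x=x_0+h$, and integrate over $x_0\in B_{r/2}$.
\end{proof}

\end{document}
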